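\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A short proof of Denisov's theorem]
{A short proof of Denisov's theorem on the growth of the vorticity gradient for the two-dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov proved that, for the Euler equation on the two-dimensional torus, the gradient of a smooth vorticity of size one can be amplified by the factor $\lambda^{e^T-1}$ within time $T$, for any $\lambda$ and $T$. We give an elementary proof, which shows that the initial vorticity $\tanh(N\sin x)\tanh(N\sin y)$ does this for every large $N$. The argument consists of one barrier for the maximum principle and the mean value theorem for two particles on a symmetry axis. It also gives an amplification by a positive power of $N$ at each fixed time.
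\end{abstract}

\maketitle

\section{Introduction and known bounds}

On the torus $\mathbb{T}^2=(\mathbb{R}/2\pi\mathbb{Z})^2$, the vorticity of an ideal fluid obeys
\begin{equation}\label{euler}
\theta_t+u\cdot\nabla\theta=0,\quad u=(-\psi_y,\psi_x),\quad -\Delta\psi=\theta,\quad \theta(\cdot,0)=\theta_0,
\end{equation}
where $\theta_0$ and $\psi$ have mean zero. (The opposite sign convention for $u$ corresponds to replacing $\theta$ by $-\theta$.) It is classical that smooth $\theta_0$ gives rise to a unique global smooth solution \cite{wol,mp}. The flow $\Psi(\cdot,t)$ of $u$ is an area-preserving diffeomorphism, and
\begin{equation}\label{transport}
\theta(\Psi(z,t),t)=\theta_0(z).
\end{equation}
We write $\mathcal{E}_t\theta_0=\theta(\cdot,t)$.

For $\|\theta_0\|_\infty\le 2$, the standard upper bound is
\begin{equation}\label{upper}
\|\nabla\mathcal{E}_t\theta_0\|_\infty\le(2+\|\nabla\theta_0\|_\infty)^{Ce^{Ct}}.
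\end{equation}
Denisov \cite{den} showed that no bound linear in $\|\nabla\theta_0\|_\infty$ can replace it: for all $\lambda>1$ and $T>0$ there is a smooth $\theta_0$ with $\|\theta_0\|_\infty<2$ and
\begin{equation}\label{goal}
\max_{t\in[0,T]}\|\nabla\theta(\cdot,t)\|_\infty>\lambda^{e^T-1}\|\nabla\theta_0\|_\infty .
\end{equation}
The purpose of this note is a short proof of that result, see Theorem \ref{main}.

The proof in \cite{den} smooths the singular steady state of Bahouri and Chemin \cite{bc} and adds a small steep bump to it. It then has to control the velocity gradients created by the smoothing and by the bump, to analyze the linearized particle dynamics, and to invoke Yudovich's stability theory. Chen and Zhang \cite{cz} recently used a quantitative form of this construction. Del Pino, Musso and Wei \cite{dmw} obtain arbitrarily large rates of growth in the plane by placing a bump at a stagnation point of a smoothed Sadovskii dipole. Another route is to produce a large deformation of the flow first, as Jeong and Yoneda \cite{jy} do for smoothed Bahouri--Chemin data, and then to transfer it to the vorticity by a perturbation in the manner of Koch \cite{koch} and Bourgain and Li \cite{bl}. This needs a stability estimate for the flow.

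We add no bump, and we never estimate $\nabla u$ or compare two flows. Besides the existence theory recalled above, we use only the maximum principle and the elementary bound (\ref{green}) below.

\smallskip
{\bf Remark 1.} Several ingredients are borrowed. Smoothing the Bahouri--Chemin solution, and using incompressibility to turn stretching into a large gradient, are ideas of \cite{den}. That odd symmetry and conservation of area keep a solution close to the singular one for all time was observed by Kiselev and \v{S}ver\'ak \cite{ks}, and used on the torus by Zlato\v{s} \cite{z}. Lemma \ref{identity} is the integrated form of a known equation for the normal derivative on a symmetry axis, see the end of \cite{z} and \cite[(2.1)]{dmw}. The simplification comes from applying it to the smoothing layer itself and to a pair of particles.

\section{The singular cross and a barrier}

The Green function $G$ of $-\Delta$ on $\mathbb{T}^2$ satisfies $|\nabla G(z)|\le C/|z|$, so $\nabla G\in L^{4/3}$. Hence, for bounded $h$ with mean zero, $\Delta^{-1}h$ is of class $C^1$ and H\"older's inequality gives
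\begin{equation}\label{green}
\|\nabla\Delta^{-1}h\|_\infty\le C\|h\|_4 .
\end{equation}
Throughout, $C$ denotes absolute constants.

Let $Q=(0,\pi)^2$. The Bahouri--Chemin cross and its stream function are
\[
\theta^s(x,y)=\operatorname{sgn}(\sin x)\operatorname{sgn}(\sin y),\qquad \psi^s=(-\Delta)^{-1}\theta^s .
\]
A continuous function on $\mathbb{T}^2$ which is odd in each variable vanishes on the lines $x\in\pi\mathbb{Z}$ and $y\in\pi\mathbb{Z}$. Thus $\psi^s=0$ on $\partial Q$. Inside $Q$ we have $-\Delta\psi^s=1$, and so $\psi^s$ is smooth there.

\begin{lemma}\label{barrier}
Let $\phi\in C^1(\overline Q)\cap C^2(Q)$ vanish on $\partial Q$, and let $0<y<\pi$.

{\rm (a)} If $-\Delta\phi\le1$ in $Q$, then $\phi_x(0,y)\le y\log(2\pi/y)$.

{\rm (b)} If $-\Delta\phi\ge1$ in $Q$, then $\phi_x(0,y)\ge \frac12\,y\log(\pi/y)$.
\end{lemma}

\begin{proof}
For $R>0$, the function
\[
w_R(x,y)=xy\log\frac{R}{x+y}
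\]
is continuous on $\overline Q$ and satisfies
\[
-\Delta w_R=2-\frac{2xy}{(x+y)^2}\in[1,2]\quad\text{in } Q.
\]
On $\partial Q$ we have $w_\pi\le0\le w_{2\pi}$. The maximum principle gives $\phi\le w_{2\pi}$ in case (a), and $\phi\ge\frac12 w_\pi$ in case (b). Divide by $x$ and let $x\to0^+$.
\end{proof}

\section{The idea}

If the cross is smoothed at scale $1/N$, the vorticity has slope about $N$ across the vertical axis, except within distance $1/N$ of the corners of $Q$. This is already the size of the whole initial gradient. Wherever the flow stretches the axis, it compresses the layer around it, and the slope grows by the same factor. It is therefore enough to find a segment of the axis, above height $1/N$, which is stretched a lot. Near the origin, particles climb the axis with speed about $y\log(1/y)$. We take the segment $[1/N,b]$ with $b$ small and $N$ very large. At time $t$ its lower end is still close to the origin, while its upper end is at a height much larger than $b$.

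\section{The smoothed cross and the motion on the axis}

For $N\ge2$, set
\begin{equation}\label{data}
\theta_0(x,y)=f(x)f(y),\qquad f(x)=\tanh(N\sin x).
\end{equation}
This function is smooth and odd in each variable, so it has mean zero, and $\|\theta_0\|_\infty<1$. We have $|f'|\le N=f'(0)$, and $f(y)\ge\tanh(2Ny/\pi)$ on $[0,\pi/2]$. Since $\tanh(2/\pi)>1/2$,
\begin{equation}\label{slope}
\|\nabla\theta_0\|_\infty\le2N,\qquad \partial_x\theta_0(0,y)\ge N/2\quad\text{for } 1/N\le y\le1 .
\end{equation}
Also, $1-f(y)\le 2e^{-4Ny/\pi}$ on $[0,\pi/2]$, and $f(\pi-y)=f(y)$. As $0\le f\le 1$ on $[0,\pi]$, it follows that
\begin{equation}\label{close}
\|\theta_0-\theta^s\|_4^4\le4\int_Q(1-\theta_0)\,dx\,dy\le8\pi\int_0^\pi(1-f(y))\,dy\le C/N .
\end{equation}

Let $\theta$ be the solution with this initial value. The functions $-\theta(-x,y,t)$ and $-\theta(x,-y,t)$ solve the same problem, so by uniqueness $\theta$ and $\psi$ are odd in each variable. Both vanish on the lines $x\in\pi\mathbb{Z}$ and $y\in\pi\mathbb{Z}$, and therefore $u$ is tangent to these lines. The flow thus preserves each of the four squares into which they cut the torus, and each side of these squares. In particular, for $0<y<\pi$,
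\[
\Psi((0,y),t)=(0,Y(y,t)),\qquad Y_t=\psi_x(0,Y,t),\qquad Y(y,0)=y,
\]
and $Y(\cdot,t)$ is an increasing diffeomorphism of $(0,\pi)$.

\begin{lemma}\label{particles}
There is an absolute constant $K\ge1$ such that, for all $t\ge0$,
\begin{align}
Y(a,t)&\le2\pi a^{e^{-t}} &&\text{if } 0<a<\pi,\label{slow}\\
Y(b,t)&\ge b^{e^{-t/2}} &&\text{if } KN^{-1/4}\le b<1.\label{fast}
\end{align}
\end{lemma}

\begin{proof}
We have $-\Delta\psi=\theta\le1$ by (\ref{transport}), so Lemma \ref{barrier}(a) gives $Y_t\le Y\log(2\pi/Y)$. This says that $e^t\log(Y/2\pi)$ does not increase. Hence $Y(a,t)\le2\pi(a/2\pi)^{e^{-t}}$, which implies (\ref{slow}).

The function $\theta^s$ is constant on each invariant square, so $\theta-\theta^s$ is transported by the flow and its $L^4$ norm is conserved. By (\ref{green}) and (\ref{close}),
\[
\|\nabla\psi(\cdot,t)-\nabla\psi^s\|_\infty\le C\|\theta_0-\theta^s\|_4\le C_0N^{-1/4}
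\]
with an absolute constant $C_0\ge1$. Take $K=2C_0$ and apply Lemma \ref{barrier}(b) to $\psi^s$. Since $\log\pi>1$, we get
\begin{equation}\label{speed}
\psi_x(0,y,t)\ge\frac y2\log\frac\pi y-C_0N^{-1/4}\ge\frac y2\log\frac1y\qquad\text{for } KN^{-1/4}\le y<\pi .
\end{equation}
In particular $\psi_x(0,b,t)>0$ for all $t$, so $Y(b,t)$ never falls below $b$. Thus (\ref{speed}) holds along this trajectory, and $e^{t/2}\log Y(b,t)$ does not decrease. This is (\ref{fast}).
\end{proof}

\section{One identity and the proof of the main theorem}

\begin{lemma}\label{identity}
For $0<y<\pi$ and $t\ge0$,
\[
\theta_x(0,Y(y,t),t)=\partial_x\theta_0(0,y)\,Y_y(y,t).
\]
\end{lemma}

\begin{proof}
Write $\Psi=(\Psi_1,\Psi_2)$. On the axis $x=0$ we have $\Psi_1=0$, so $\partial_y\Psi_1=0$, and $\det D\Psi=1$ becomes $\partial_x\Psi_1\cdot Y_y=1$. We also have $\theta_y=0$ on the axis. Differentiating (\ref{transport}) in $x$ at $(0,y)$ therefore gives $\theta_x(0,Y,t)\,\partial_x\Psi_1=\partial_x\theta_0(0,y)$. Multiply by $Y_y$.
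\end{proof}

\begin{theorem}\label{main}
Let $\lambda>1$ and $T>0$. For every sufficiently large $N$, the smooth initial vorticity {\rm(\ref{data})} satisfies $\|\theta_0\|_\infty<1$ and
\[
\|\nabla\theta(\cdot,T)\|_\infty>\lambda^{e^T-1}\|\nabla\theta_0\|_\infty .
\]
In particular, {\rm(\ref{goal})} holds.
\end{theorem}

\begin{proof}
Let $KN^{-1/4}\le b<1$, so that $b>1/N$. By the mean value theorem, there is $y\in(1/N,b)$ with
\[
Y_y(y,T)\ge\frac{Y(b,T)-Y(1/N,T)}{b}.
\]
By Lemma \ref{identity} and (\ref{slope}),
\[
\|\nabla\theta(\cdot,T)\|_\infty\ge\frac N2\,Y_y(y,T)\ge\frac14\,Y_y(y,T)\,\|\nabla\theta_0\|_\infty .
\]
Lemma \ref{particles} now yields
\begin{equation}\label{key}
\frac{\|\nabla\theta(\cdot,T)\|_\infty}{\|\nabla\theta_0\|_\infty}\ge\frac{b^{e^{-T/2}}-2\pi N^{-e^{-T}}}{4b}.
\end{equation}
Since $e^{-T/2}<1$, we can fix $b\in(0,1)$ so small that $\frac14\,b^{e^{-T/2}-1}>\lambda^{e^T-1}$. For all large $N$ we then have $KN^{-1/4}\le b$, and the right-hand side of (\ref{key}) exceeds $\lambda^{e^T-1}$.
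\end{proof}

{\bf Remark 2.} The double exponential is visible in (\ref{key}). For $b=\beta^{e^{T/2}}$ with $0<\beta<1$, its right-hand side tends to $\frac14(1/\beta)^{e^{T/2}-1}$ as $N\to\infty$.

\section{The operator $\mathcal{E}_t$ grows faster than linearly}

Letting $b$ depend on $N$ in (\ref{key}) gives a rate.

\begin{proposition}
Let $t>0$ and $\delta=(e^{-t/2}-e^{-t})/5$. For all large $N$, the function (\ref{data}) satisfies
\[
\|\nabla\mathcal{E}_t\theta_0\|_\infty\ge\tfrac18N^{\delta}\,\|\nabla\theta_0\|_\infty .
\]
Consequently, for $1\le p<1+\delta$,
\[
\sup\frac{\|\nabla\mathcal{E}_t\theta_0\|_\infty}{\|\nabla\theta_0\|_\infty^p}=+\infty,
\]
where the supremum is over smooth $\theta_0$ with mean zero and $0<\|\theta_0\|_\infty\le1$.
\end{proposition}

\begin{proof}
Use (\ref{key}) with $T=t$ and $b=N^{-e^{-t/2}/5}$. For large $N$ we have $KN^{-1/4}\le b<1$, and the numerator in (\ref{key}) is
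\[
N^{-e^{-t}/5}-2\pi N^{-e^{-t}}\ge\tfrac12N^{-e^{-t}/5}.
\]
Dividing by $4b$ gives the first claim. The second follows from $\|\nabla\theta_0\|_\infty\le2N$ as $N\to\infty$.
\end{proof}

The case $p=1$ is the linear unboundedness of $\mathcal{E}_t$ stated in \cite{den}. The proposition shows, in addition, that the exponent in a bound of the form (\ref{upper}) must exceed one by a definite amount at each $t>0$. As in \cite{den}, the initial gradient here is large and depends on $\lambda$ and $T$. The argument does not decide whether a single smooth solution on the torus can grow at a double exponential rate for all time.

\end{document}
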